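\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\DeclareMathOperator{\Ad}{Ad}
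\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{An orbit method for host algebras of infinite dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The irreducible semibounded representations of a finite dimensional Lie group
are classified by coadjoint orbits. We develop such a correspondence for
infinite dimensional Lie groups with separable Lie algebra, without structural
assumptions. Every semibounded factor representation determines a coadjoint
orbit which is dense in the extreme points of its momentum set and generates
this set up to its recession cone. For Fr\'echet--Lie groups we obtain a
Kirillov map on the primitive ideal space of every separable semibounded host
algebra, and each of its fibers contains a largest ideal, constructed from
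ground states. Consequently the simple quotients, and the irreducible
representations with a spectral gap, are classified by coadjoint orbits.
Examples show that the recession cone is needed and that the fibers can be
non-trivial. The main tool is a maximum principle for matrix coefficients.
\end{abstract}

\section*{Introduction}

An irreducible unitary representation $\pi$ of a compact connected Lie group
$G$ is determined by the coadjoint orbit of its highest weight. This orbit can
be recovered from the spectra of the selfadjoint generators
$H(x)=-i\,\overline{d\pi(x)}$, $x\in\g$. Indeed, it is the set of extreme points
of the {\it momentum set} $I_\pi\subseteq\g'$, the closed convex set with
$$ m_\pi(x):=\inf\Spec H(x)=\inf\la I_\pi,x\ra $$
(see \cite{Wi92}, \cite{AL92}). A representation is {\it semibounded} if
$m_\pi$ is bounded below on a non-empty open set. For semibounded
representations of finite dimensional groups the picture is the same: the
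irreducible ones are highest weight representations, and they are classified by
the coadjoint orbit of extreme points of $I_\pi$ (\cite{Ne00}, Ch.~X).

For infinite dimensional groups, Grundling's host algebras \cite{Gr05} take the
place of the group $C^*$-algebra. In \cite{Ne08} Neeb constructed host algebras
from complex semigroups and attached momentum sets to them. For the additive
group of a locally convex space he identified the spectrum of the algebra with
the momentum set. He left the non-commutative case open, together with the
question of how the extreme points of such sets are related to coadjoint
orbits. Neeb, Salmasian and Zellner \cite{NSZ17} later showed that every
semibounded representation of a metrizable Lie group has a host algebra. These
algebras need not be of type~I, and their representations have been classified
only for particular families of groups (see \cite{Ne17}). To describe $I_\pi$
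for irreducible $\pi$ is Problem (P4) in \cite{Ne20}. Descriptions by a single
orbit are known for representations on holomorphic sections, provided that
suitable flows on the base extend holomorphically to a half plane
(\cite{Ne09}, \cite{Ne10}), and for the Schur--Weyl representations of unitary
groups of $C^*$-algebras (\cite{BN12}). In these results the orbit is supplied
by the construction of the representation.

Here we show that the orbit always exists, and we determine what it says about
the representation. We use no root decomposition, no invariant complex structure
and no complex semigroup, and the representation may be of any type.

The paper is organized as follows. Section~1 collects the facts on semibounded
representations that we need. Let $W_\pi$ be the open cone on which $m_\pi$ is
locally bounded. In Section~2 we prove a spectral inequality which implies, for
every semibounded factor representation, that
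$$ \inf_{g\in G}m_\pi(x+\Ad(g)y)=m_\pi(x)+m_\pi(y)\quad\mbox{ for }\quad x,y\in W_\pi. $$
Thus any two of the Hamiltonians $H(x)$, $H(y)$ have a common approximate ground
state after conjugation. The proof studies a matrix coefficient near its
supremum. This supremum need not be attained, and the commutators of $H(x)$ with
the conjugates of $H(y)$ obey no uniform bound. The main idea is to subtract an
energy functional whose dissipation along the relevant one-parameter groups
absorbs the resulting error.

Section~3 turns this into our first main result, the Orbit Theorem
(Theorem~\ref{thm:orbit}). If $\g$ is separable and $\pi$ is a semibounded
factor representation, then some coadjoint orbit $\cO_\alpha$ is dense in the
set of extreme points of $I_\pi$, and
$$ \inf\Spec H(x)=\inf\la\cO_\alpha,x\ra\ \mbox{ for }\ x\in W_\pi,
\qquad I_\pi=\cconv(\cO_\alpha)+W_\pi^\star. $$
The dual cone $W_\pi^\star$ is the recession cone of $I_\pi$. It vanishes for
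bounded representations.

In Section~4 we go in the opposite direction and show that an exposed point of a
momentum set belongs to at most one irreducible ground state representation.
Section~5 combines both directions to our second main result, the Kirillov
correspondence (Theorem~\ref{thm:kirillov}). For a separable Fr\'echet--Lie group
and a separable semibounded host algebra $\cA$, the Orbit Theorem assigns an
orbit closure to every primitive ideal. Among all ideals with a given orbit
closure there is a largest one, and it is primitive. In particular, the
correspondence is injective on maximal ideals, and bijective if $\Prim(\cA)$ is
a $T_1$-space. We also obtain a Cartan product for any two semibounded factor
representations with a common cone.

Section~6 treats irreducible representations for which the bottom of the
spectrum of some $H(x)$ lies below the essential spectrum. They are classified
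by the orbits of their ground states, and if $\cA$ is of type~I, then every
orbit closure that occurs belongs to exactly one of them. The examples in
Section~7 mark the limits of the theory: the Kirillov map is not injective in
general, and the summand $W_\pi^\star$ cannot be dropped. We do not give an
intrinsic integrality condition for the orbits that occur. This and related
questions are listed in Section~8.

Several of our devices have classical models. Reading off a momentum at the
maximum of a holomorphic section is familiar from compact K\"ahler manifolds.
Penalizing a supremum that is not attained is standard in the theory of
viscosity solutions (\cite{CIL92}). The Baire argument in Section~3 is modeled
on Dixmier's proof that separable prime $C^*$-algebras are primitive
(\cite{Dix60}). Section~4 uses the one-sided spectrum argument from quantum field
theory; for the general problem of recovering a representation from its ground
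states, see \cite{NR24}. The largest ideal in Theorem~\ref{thm:kirillov} is an
analog of Takesaki's minimal $C^*$-norm on a tensor product (\cite{Ta64}).

\subsection*{Preliminaries}

All Lie groups $G$ are connected, are modeled on Hausdorff locally convex
spaces, and have a smooth exponential function $\exp\colon\g\to G$. We use the
differential calculus of \cite{Ne08}, and we refer to that paper by the section
numbers of its arXiv version. The dual $\g'$ carries the weak-$*$-topology, and
$\cO_\alpha=\{\alpha\circ\Ad(g)\colon g\in G\}$ is the coadjoint orbit of
$\alpha\in\g'$. The dual cone of $W\subseteq\g$ is
$W^\star=\{\lambda\in\g'\colon\lambda(W)\subseteq[0,\infty[\}$, and $\Ext(C)$ is the set
of extreme points of a convex set $C$.

Hilbert spaces are non-zero, and scalar products are linear in the first
argument. A continuous unitary representation $(\pi,\cH)$ is {\it smooth} if the
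space $\cH^\infty$ of vectors with smooth orbit map is dense. It is a
{\it factor representation} if $\pi(G)''$ has trivial center.

\section{Semibounded representations}

In this section we fix our notation and record two consequences of
semiboundedness for the von Neumann algebra of a representation.

\begin{definition} Let $(\pi,\cH)$ be a smooth unitary representation of $G$. We
define the selfadjoint operator $H(x)=H_\pi(x)$ by $\pi(\exp tx)=e^{itH(x)}$. The
space $\cH^\infty$ is an invariant core for $H(x)$. On this space $H(x)$ is
linear in $x$, and
$$ \pi(g)H(x)\pi(g)^{-1}=H(\Ad(g)x),\qquad [H(x),H(y)]=-iH([x,y]). $$
The {\it momentum} of a unit vector $v\in\cH^\infty$ is the functional
$x\mapsto\la H(x)v,v\ra$. The {\it momentum set} $I_\pi\subseteq\g'$ is the closed
convex hull of all momenta. We have (\cite{Ne08}, Sect.~3)
$$ m_\pi(x):=\inf\Spec H(x)=\inf\la I_\pi,x\ra\in\R\cup\{-\infty\}. $$
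This function is invariant, positively homogeneous and superadditive. The points
near which it is bounded below form an open invariant convex cone $W_\pi$, and
$m_\pi$ is continuous on $W_\pi$ (\cite{Ne08}, Sect.~4). We call $\pi$
{\it semibounded} if $W_\pi\neq\emptyset$ and {\it bounded} if $W_\pi=\g$.
\end{definition}

We use the following two results from \cite{NSZ17} (Theorem~3.4 and the
Characterization Theorem in Section~2).

\begin{theorem}\label{thm:nsz} Let $(\pi,\cH)$ be a smooth unitary representation of $G$.
\begin{description}
\item[\rm(a)] If $x\in W_\pi$, then $\cH^\infty=\bigcap_{n}\mathcal D(H(x)^n)$.
\item[\rm(b)] If $G$ is metrizable and $T\in B(\cH)$ satisfies
$T\cH\subseteq\cH^\infty$, then $g\mapsto\pi(g)T$ is smooth for the operator norm.
\end{description}
\end{theorem}

By (a), for $x\in W_\pi$ every bounded Borel function of $H(x)$ preserves
$\cH^\infty$. Moreover, $e^{-H(x)}$ and the spectral projections of $H(x)$ for
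the intervals $]-\infty,r]$ map $\cH$ into $\cH^\infty$.

\begin{lemma}\label{lem:comm} Let $\pi$ be semibounded and $T\in B(\cH)$. Each of
the following conditions implies $T\in\pi(G)'$:
\begin{description}
\item[\rm(1)] $T$ preserves $\cH^\infty$ and commutes there with all $H(y)$, $y\in\g$.
\item[\rm(2)] $T$ commutes with $\pi(\exp W_\pi)$.
\end{description}
\end{lemma}

\begin{proof} (1) For $v,w\in\cH^\infty$, the function
$g\mapsto\la T\pi(g)v,\pi(g)w\ra$ is smooth. Its derivative along every curve
$t\mapsto\exp(ty)g$ vanishes, so it is constant on the connected group $G$.

(2) The operator $T$ commutes with $H(x)$ for $x\in W_\pi$. It therefore preserves
$\cH^\infty$ by Theorem~\ref{thm:nsz}(a), and (1) applies because $\g=W_\pi-W_\pi$.
\end{proof}

\begin{lemma}\label{lem:dense} If $\pi$ is a semibounded factor representation and
$P,Q\in\pi(G)''$ are non-zero projections, then
$\{g\in G\colon P\pi(g)Q\neq0\}$ is open and dense in $G$.
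\end{lemma}

\begin{proof} Openness is clear. Let $U$ be the interior of the complement, and
suppose that $g\in U$. For $x\in W_\pi$, the matrix elements of
$P\pi(g)e^{izH(x)}Q$ are continuous on the closed upper half plane, holomorphic
in its interior, and zero for small real $z$. Hence they vanish identically.
This shows that $U\exp(\R x)\subseteq U$. Thus $P\pi(g)\pi(k)Q=0$ for all $k$ in
the subgroup generated by $\exp W_\pi$, and Lemma~\ref{lem:comm}(2) gives
$P\pi(G)''Q=\{0\}$. In a factor this is impossible.
\end{proof}

\section{A maximum principle for matrix coefficients}

This section contains the analytic core of the paper.

\begin{theorem}\label{thm:max} Let $\pi$ be a semibounded representation of $G$,
$x,y\in W_\pi$ and $r,s\in\R$. Let $P$ be the spectral projection of $H(x)$ for
$]-\infty,r]$, and let $Q$ be that of $H(y)$ for $]-\infty,s]$. If
$P\pi(G)Q\neq\{0\}$, then
$$ \inf_{g\in G}m_\pi(x+\Ad(g)y)\le r+s. $$
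\end{theorem}

\begin{proof} We write $q_T(v):=\la Tv,v\ra$ and use the Poisson kernel
$p_h(t):=\frac{1}{\pi}\frac{h}{t^2+h^2}$, $h>0$. It satisfies
\begin{equation}\label{eq:poisson}
\int_\R p_h(t)e^{\pm itT}\,dt=e^{-hT}\ \mbox{ for }\ T\ge0,\qquad
p_\tau\le\frac h\tau\,p_h\ \mbox{ for }\ 0<\tau\le h.
\end{equation}

{\it Step 1: Two functions on the group.} Put $A:=H(x)-m_\pi(x)\ge0$,
$B:=H(y)-m_\pi(y)\ge0$ and $\Gamma:=\T\,\pi(G)$. For $u\in\T\pi(g)$ let
$$ B_u:=uBu^{-1},\qquad X_u:=H(x+\Ad(g)y)-m_\pi(x)-m_\pi(y). $$
Then $X_u$ is the closure of $A+B_u$ on $\cH^\infty$, and $e^{itX_u}\in\Gamma$. As
$x+\Ad(g)y\in W_\pi$, bounded functions of $X_u$ preserve $\cH^\infty$. All vectors
below therefore lie in $\cH^\infty$. Let
$$ c:=\inf_{u\in\Gamma}\ \inf\Spec X_u\in[0,\infty[. $$
Fix $a>r-m_\pi(x)$ and $b>s-m_\pi(y)$, and put $\sigma:=a+b$. It suffices to prove
that $c\le\sigma$.

Choose $\xi_0\in P\cH$ and $\zeta_0\in Q\cH$ with $\la u\zeta_0,\xi_0\ra\neq0$ for some
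$u\in\Gamma$, and define $\xi_k:=(A/a)^k\xi_0$ and $\zeta_l:=(B/b)^l\zeta_0$ for
$k,l\ge0$. The norms of these vectors decay geometrically, and
$$ A\xi_k=a\xi_{k+1},\qquad B\zeta_l=b\zeta_{l+1}. $$
For $u\in\Gamma$ we set
$$ f(u):=\sup_{k,l}|\la u\zeta_l,\xi_k\ra|,\qquad
E(u):=\sum_l q_{X_u}(u\zeta_l)+\sum_k q_{X_u}(\xi_k). $$
The operators $X_uuQ$ and $X_uP$ are bounded by the Closed Graph Theorem, so
$0\le E(u)<\infty$. Further, $M:=\sup_\Gamma f$ satisfies $0<M<\infty$.

In the next two steps we fix $u\in\Gamma$ and $h>0$. We abbreviate $X:=X_u$,
$B':=B_u$, $\psi_l:=u\zeta_l$ and $u_t:=e^{itX}u\in\Gamma$, so that
$B'\psi_l=b\psi_{l+1}$. We put
$$ D(t):=\sum_l q_{B'}\big((e^{itX}-1)\psi_l\big)\in[0,4E(u)]. $$
Let $\bar f$, $\bar E$ and $\bar D$ be the integrals of $f(u_t)$, $E(u_t)$ and
$D(t)$ against $p_h(t)\,dt$.

{\it Step 2: The energy is dissipated.} We claim that
\begin{equation}\label{eq:energy}
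\bar E\le(1+2\sigma h)E(u)-\bar D.
\end{equation}
We have $B_{u_t}=e^{itX}B'e^{-itX}$, and the form $q_X=q_A+q_{B'}$ is invariant
under $e^{itX}$. Therefore
\begin{align*}
q_{X_{u_t}}(u_t\zeta_l)&=q_A(e^{itX}\psi_l)+q_{B'}(\psi_l)
=q_X(\psi_l)+q_{B'}(\psi_l)-q_{B'}(e^{itX}\psi_l),\\
q_{X_{u_t}}(\xi_k)&=q_A(\xi_k)+q_{B'}(e^{-itX}\xi_k)
=q_X(\xi_k)+q_A(\xi_k)-q_A(e^{-itX}\xi_k).
\end{align*}
Now we use $q_T(v)-q_T(v+w)=-q_T(w)-2\Real\la w,Tv\ra$, and in the second line we
discard the term $-q_A(w)\le0$. Summation gives
\begin{align*}
E(u_t)\le E(u)-D(t)&+2b\Real\sum_l\la(1-e^{itX})\psi_l,\psi_{l+1}\ra\\
&+2a\Real\sum_k\la(1-e^{-itX})\xi_k,\xi_{k+1}\ra.
\end{align*}
The last two series converge uniformly in $t$. Integration against $p_h$
replaces $e^{\pm itX}$ by $e^{-hX}$. From $0\le1-e^{-hX}\le hX$ and the
Cauchy--Schwarz inequality we get
$$ \sum_l|\la(1-e^{-hX})\psi_l,\psi_{l+1}\ra|
\le h\sum_l q_X(\psi_l)^{1/2}q_X(\psi_{l+1})^{1/2}\le hE(u), $$
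and likewise for the $\xi_k$. This proves \eqref{eq:energy}.

{\it Step 3: A mean value inequality.} We claim that
\begin{equation}\label{eq:mean}
f(u)\le e^{-ch}\bar f+\sigma hM+2h\sqrt{\bar D\,E(u)}.
\end{equation}
Fix $k,l$ and put $w_\tau:=e^{-\tau X}\psi_l$. Then
\begin{equation}\label{eq:duhamel}
\la\psi_l,\xi_k\ra=\la w_h,\xi_k\ra+\int_0^h\la Xw_\tau,\xi_k\ra\,d\tau.
\end{equation}
Applying \eqref{eq:poisson} to $X-c\ge0$, we obtain
$$ |\la w_h,\xi_k\ra|=e^{-ch}\Big|\int_\R p_h(t)e^{-ict}\la u_t\zeta_l,\xi_k\ra\,dt\Big|
\le e^{-ch}\bar f. $$
For the integrand in \eqref{eq:duhamel}, the relation $X=A+B'$ on $\cH^\infty$ gives
$$ \la Xw_\tau,\xi_k\ra=a\la w_\tau,\xi_{k+1}\ra+b\la\psi_{l+1},\xi_k\ra
+\la B'(w_\tau-\psi_l),\xi_k\ra. $$
The first two scalar products on the right have modulus at most $M$, the first
one again by \eqref{eq:poisson}. To estimate the third, note that $q_{B'}\le q_X$,
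so that $q_{B'}$ is continuous for the form norm of $X$. The integral
$w_\tau-\psi_l=\int p_\tau(t)(e^{itX}-1)\psi_l\,dt$ converges in that norm. Jensen's
inequality and \eqref{eq:poisson} thus lead to
$$ q_{B'}(w_\tau-\psi_l)\le\int_\R p_\tau(t)D(t)\,dt\le\frac h\tau\,\bar D. $$
Since $q_{B'}(\xi_k)\le E(u)$, the third term has modulus at most
$\sqrt{h/\tau}\,\sqrt{\bar DE(u)}$. As $\int_0^h\sqrt{h/\tau}\,d\tau=2h$, taking the
supremum over $k$ and $l$ in \eqref{eq:duhamel} yields \eqref{eq:mean}.

{\it Step 4: Conclusion.} For $\eps>0$ let $M_\eps:=\sup_\Gamma(f-\eps E)$. Then
$M_\eps\to M$ as $\eps\to0$, because $E$ is finite everywhere. From
\eqref{eq:energy} we get
$$ \bar f\le M_\eps+\eps\bar E\le M_\eps+\eps(1+2\sigma h)E(u)-\eps\bar D. $$
We insert this into \eqref{eq:mean} and use
$2h\sqrt{\bar DE(u)}\le e^{-ch}\eps\bar D+e^{ch}h^2\eps^{-1}E(u)$. The terms with
$\bar D$ cancel, and we find for all $u\in\Gamma$ and $h>0$:
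$$ f(u)-\eps E(u)\le e^{-ch}M_\eps+\sigma hM+\big(2\sigma h+e^{ch}h^2\eps^{-2}\big)\,\eps E(u). $$
Now let $u$ run through a sequence along which $f-\eps E$ tends to $M_\eps$. On
this sequence $\limsup\eps E\le M-M_\eps$, and hence
$$ (1-e^{-ch})M_\eps\le\sigma hM+\big(2\sigma h+e^{ch}h^2\eps^{-2}\big)(M-M_\eps). $$
Dividing by $h$ and letting $h\to0$ gives $cM_\eps\le\sigma M+2\sigma(M-M_\eps)$.
Finally we let $\eps\to0$ and obtain $c\le\sigma$.
\end{proof}

\begin{corollary}\label{cor:add} Let $\pi$ be a semibounded factor representation,
or a tensor product $\pi_1\otimes\pi_2$ of two semibounded factor representations.
Then
$$ \inf_{g\in G}m_\pi(x+\Ad(g)y)=m_\pi(x)+m_\pi(y) $$
for all $x,y\in W_\pi$, resp., for all $x,y\in W_{\pi_1}\cap W_{\pi_2}$.
\end{corollary}

\begin{proof} The inequality $\ge$ follows from superadditivity and invariance. If
$\pi$ is a factor representation, Lemma~\ref{lem:dense} shows that
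Theorem~\ref{thm:max} applies to all $r>m_\pi(x)$ and $s>m_\pi(y)$.

The representation $\pi=\pi_1\otimes\pi_2$ is smooth with
$m_\pi=m_{\pi_1}+m_{\pi_2}$. Let $P_j$ and $Q_j$ be the spectral projections of
$H_{\pi_j}(x)-m_{\pi_j}(x)$ and $H_{\pi_j}(y)-m_{\pi_j}(y)$ for $[0,\eps]$. By
Lemma~\ref{lem:dense} there is a single $g\in G$ with $P_j\pi_j(g)Q_j\neq0$ for
$j=1,2$. Hence Theorem~\ref{thm:max} applies with $r=m_\pi(x)+2\eps$ and
$s=m_\pi(y)+2\eps$.
\end{proof}

\section{Momentum sets and coadjoint orbits}

We now translate Corollary~\ref{cor:add} into convex geometry. Throughout this
section, $W\subseteq\g$ is a non-empty open invariant convex cone and $x_0\in W$.

\begin{definition} Let $\cM(W)$ be the set of continuous functions $m\colon W\to\R$
of the form $m(x)=\inf\la D,x\ra$ for an invariant subset $D\subseteq\g'$. We call $m$
{\it orbital} if $D$ can be chosen to be a single coadjoint orbit. To
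$m\in\cM(W)$ we associate the closed invariant convex set
$$ C_m:=\{\alpha\in\g'\colon\alpha\ge m\mbox{ on }W\}. $$
Note that $m(x)=\inf\la C_m,x\ra$ for $x\in W$ and that $C_m+W^\star=C_m$.
\end{definition}

Parts (1) and (2) of the next lemma are variants of results in \cite{Ne08}, Sect.~4.

\begin{lemma}\label{lem:convex} For $m\in\cM(W)$ the following assertions hold:
\begin{description}
\item[\rm(1)] For $x\in W$ and $r\in\R$, the set
$K(x,r):=\{\alpha\in C_m\colon\alpha(x)\le r\}$ is compact. Some $\alpha\in\Ext(C_m)$
satisfies $\alpha(x)=m(x)$.
\item[\rm(2)] If $D\subseteq\g'$ is closed and convex with $\inf\la D,x\ra=m(x)$ for all
$x\in W$, then $C_m=D+W^\star$.
\item[\rm(3)] The slices $S(x,r):=\{\beta\in C_m\colon\beta(x)<r\}$, $x\in W$, $r\in\R$,
which contain a given point $\alpha\in\Ext(C_m)$ form a basis of its neighborhoods
in $C_m$.
\item[\rm(4)] If $\g$ is separable, then $\Ext(C_m)$ is a second countable Baire space.
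\end{description}
\end{lemma}

\begin{proof} (1) Choose a symmetric $0$-neighborhood $U$ with $x+U\subseteq W$ and
$m\ge m(x)-1$ on $x+U$. Every $\alpha\in K(x,r)$ satisfies $|\alpha|\le r+1-m(x)$ on $U$,
so $K(x,r)$ is compact by the Alaoglu--Bourbaki Theorem. Hence $K(x,m(x))$ is a
non-empty compact face of $C_m$, and it has an extreme point.

For (2) and (3) we observe the following. If $y\in\g$ is bounded below on a
non-empty subset of $\g'$ that is stable under addition of $W^\star$, then $y\ge0$ on
$W^\star$. Hence $y\in\overline W$, so that $y+\eps x_0\in W$ for all $\eps>0$.

(2) The convex set $D':=D+W^\star\subseteq C_m$ is closed. In fact, if a net
$\beta_i+\lambda_i\in D+W^\star$ converges, then $\beta_i$ eventually lies in some
compact set $K(x_0,r)$, so both summands converge along a subnet. Suppose that
$\gamma\in C_m\setminus D'$, and choose $y\in\g$ with $\gamma(y)<\inf\la D',y\ra$. For
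small $\eps>0$, the element $x:=y+\eps x_0\in W$ satisfies
$\gamma(x)<\inf\la D,y\ra+\eps m(x_0)\le m(x)$, a contradiction.

(3) Let $N$ be a neighborhood of $\alpha$ in $C_m$ and $r>\alpha(x_0)$. We may assume
that $N\subseteq S(x_0,r)$. In a compact convex set, the open slices containing an
extreme point form a neighborhood basis of that point (Choquet's Lemma,
\cite{Ch69}, Prop.~25.13). So there are $y\in\g$ and $t\in\R$ such that
$S:=\{\beta\in C_m\colon\beta(y)<t\}$ contains $\alpha$ and $S\cap K(x_0,r)\subseteq N$.
The convex set $S$ contains no point with $\beta(x_0)=r$, and therefore
$S\subseteq K(x_0,r)$. It follows that $S\subseteq N$ and that $y$ is bounded below on
$C_m$. For small $\eps>0$, the slice $S(y+\eps x_0,\,t+\eps m(x_0))$ contains $\alpha$
and lies in $S$.

(4) The compact sets $K(x_0,n)$ are metrizable, so their extreme points form
$G_\delta$-subsets. Thus $\Ext(C_m)$ is the union of the countably many open Polish
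subspaces $\Ext(K(x_0,n))\cap S(x_0,n)$.
\end{proof}

\begin{remark}\label{rem:Ipi} If $\pi$ is smooth with $W\subseteq W_\pi$, then
$m:=m_\pi|_W\in\cM(W)$ and $C_m=I_\pi+W^\star$. For $W=W_\pi$ we have $C_m=I_\pi$, and
$W_\pi^\star$ is the recession cone of $I_\pi$. Indeed, $m_\pi(y)>-\infty$ implies
$y+W_\pi\subseteq W_\pi$, hence $y\in\overline{W_\pi}$. So every element of
$I_\pi+W_\pi^\star$ dominates $m_\pi$ on all of $\g$, and therefore lies in $I_\pi$.
\end{remark}

\begin{proposition}\label{prop:orbital} For $m\in\cM(W)$ consider the following conditions:
\begin{description}
\item[\rm(1)] $m$ is orbital.
\item[\rm(2)] $\inf_{g\in G}m(x+\Ad(g)y)=m(x)+m(y)$ for all $x,y\in W$.
\item[\rm(3)] For any two non-empty open subsets of $\Ext(C_m)$, some coadjoint orbit
meets both.
\item[\rm(4)] The points with dense orbit form a dense $G_\delta$-subset of $\Ext(C_m)$.
\end{description}
Then $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$, and all four conditions are
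equivalent if $\g$ is separable. If $\cO_\alpha$ is dense in $\Ext(C_m)$, then
$m=\inf\la\cO_\alpha,\cdot\ra$ on $W$.
\end{proposition}

\begin{proof} The last assertion, and with it $(4)\Rightarrow(1)$, follows from
Lemma~\ref{lem:convex}(1).

$(1)\Rightarrow(2)$: Let $m=\inf\la\cO,\cdot\ra$ and $\eps>0$. Choose $\beta\in\cO$ with
$\beta(x)\le m(x)+\eps$, and then $g\in G$ with $\beta(\Ad(g)y)\le m(y)+\eps$. This gives
$\le$, and $\ge$ always holds.

$(2)\Rightarrow(3)$: By Lemma~\ref{lem:convex}(3) we may assume that the two sets are
the intersections of $\Ext(C_m)$ with $S(x,m(x)+\eps)$ and $S(y,m(y)+\eps)$. Choose
$g$ with $m(x+\Ad(g)y)<m(x)+m(y)+\eps$, and choose $\beta\in\Ext(C_m)$ at which
$x+\Ad(g)y$ is minimal. The two non-negative numbers $\beta(x)-m(x)$ and
$\beta(\Ad(g)y)-m(y)$ have a sum less than $\eps$. Hence $\beta$ lies in the first
set and $\beta\circ\Ad(g)$ in the second.

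$(3)\Rightarrow(4)$ for separable $\g$: Let $(U_n)$ be a countable basis of non-empty
open subsets of $\Ext(C_m)$. The sets $\Ad^*(G)U_n$ are open and dense, and their
intersection is the set of points with dense orbit. Now we apply
Lemma~\ref{lem:convex}(4).
\end{proof}

\begin{theorem}[Orbit Theorem]\label{thm:orbit} Let $G$ be a Lie group with separable
Lie algebra and let $\pi$ be a semibounded factor representation of $G$. Then
the points $\alpha\in\Ext(I_\pi)$ whose coadjoint orbit is dense in $\Ext(I_\pi)$ form
a non-empty dense $G_\delta$-subset. For each of them,
$$ \inf\Spec H(x)=\inf\la\cO_\alpha,x\ra\quad\mbox{ for all }\quad x\in W_\pi, $$
and
$$ I_\pi=\cconv(\cO_\alpha)+W_\pi^\star. $$
If $\pi$ is bounded, then $I_\pi=\cconv(\cO_\alpha)$.
\end{theorem}

\begin{proof} Let $W:=W_\pi$ and $m:=m_\pi|_W$, so that $C_m=I_\pi$ by
Remark~\ref{rem:Ipi}. By Corollary~\ref{cor:add}, condition (2) of
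Proposition~\ref{prop:orbital} holds. This gives the first two assertions, and
the remaining ones follow from Lemma~\ref{lem:convex}(2).
\end{proof}

\section{Exposed points and ground states}

The Orbit Theorem leads from representations to orbits. For the way back we
show that a ground state is determined by its momentum whenever that momentum is
an exposed point.

\begin{lemma}\label{lem:ground} Let $\pi$ be semibounded, $x\in W_\pi$ and
$N:=H(x)-m_\pi(x)$. Let $P_0$ be the projection onto $\cH_0:=\ker N\subseteq\cH^\infty$.
If all unit vectors in $\cH_0$ have the same momentum $\alpha$, then
$P_0\pi(G)P_0\subseteq\C P_0$.
\end{lemma}

\begin{proof} By polarization, $P_0H(y)\Omega=\alpha(y)\Omega$ for $\Omega\in\cH_0$ and
$y\in\g$. Let $\Omega,\Omega'\in\cH_0$ be orthogonal. We first show by induction on
$n\ge0$ that
\begin{equation}\label{eq:moments}
\la H(y_1)\cdots H(y_n)\Omega,\Omega'\ra=0\quad\mbox{ for }\quad y_1,\ldots,y_n\in\g.
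\end{equation}
This is clear for $n=0$. Assume that it holds for $n-1$. The commutation relations
then show that the left hand side is symmetric in $y_1,\ldots,y_n$. Let
$T:=H(y_1)\cdots H(y_{n-1})$, let $T^\dagger$ be the product in the reverse order, and
put $y(t):=\Ad(\exp tx)y_n$. Then $H(y(t))=e^{itN}H(y_n)e^{-itN}$. By symmetry, the
two functions
\begin{align*}
\la TH(y(t))\Omega,\Omega'\ra&=\la e^{itN}H(y_n)\Omega,T^\dagger\Omega'\ra,\\
\la H(y(t))T\Omega,\Omega'\ra&=\la e^{-itN}T\Omega,H(y_n)\Omega'\ra
\end{align*}
coincide. The first is the Fourier transform of a finite measure on $[0,\infty[$,
and the second is that of a finite measure on $]-\infty,0]$. So this measure is
concentrated in $0$, and both functions have the constant value
$$ \la P_0H(y_n)\Omega,T^\dagger\Omega'\ra=\alpha(y_n)\la T\Omega,\Omega'\ra=0. $$
This proves \eqref{eq:moments}.

Let $\mathcal D\subseteq\cH^\infty$ be the span of all vectors $H(y_1)\cdots H(y_n)\Omega$,
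and let $\cK$ be its closure. Since $\mathcal D$ is invariant under $e^{itN}$, the
projection onto $\cK$ commutes with $N$. It therefore preserves $\cH^\infty$. As
$H(y)\mathcal D\subseteq\mathcal D$, the space $\cH^\infty\cap\cK^\perp$ is invariant under the
symmetric operator $H(y)$. This space is dense in $\cK^\perp$, so
$\cH^\infty\cap\cK$ is invariant as well. By Lemma~\ref{lem:comm}(1), $\cK$ is
$G$-invariant, and \eqref{eq:moments} gives $\pi(G)\Omega\perp\Omega'$. Thus
$P_0\pi(g)P_0$ preserves every line in $\cH_0$, so it is a multiple of $P_0$.
\end{proof}

\begin{definition} Let $m\in\cM(W)$. We call $x\in W$ {\it regular} for $m$ if there is
only one $\alpha\in C_m$ with $\alpha(x)=m(x)$. This exposed point of $C_m$ is denoted
$\alpha_x$.
\end{definition}

\begin{proposition}\label{prop:unique} Let $x\in W$ be regular for $m\in\cM(W)$. Up to
equivalence, there is at most one irreducible smooth representation $\pi$ of $G$
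such that $m_\pi\ge m$ on $W$ and $m(x)$ is an eigenvalue of $H_\pi(x)$. This eigenvalue
is simple, and its unit eigenvectors have momentum $\alpha_x$.
\end{proposition}

If this representation exists, we denote it by $\pi_{m,x}$.

\begin{proof} Let $\pi_1,\pi_2$ be two such representations, with unit eigenvectors
$\Omega_1,\Omega_2$. Their direct sum $\pi$ satisfies $W\subseteq W_\pi$ and $m_\pi(x)=m(x)$.
The momentum of any unit vector in $\ker(H_\pi(x)-m(x))$ lies in $C_m$ and takes the
value $m(x)$ in $x$, so it equals $\alpha_x$. By Lemma~\ref{lem:ground},
$\la\pi_1(g)\Omega_1,\Omega_1\ra=\la\pi_2(g)\Omega_2,\Omega_2\ra$ for all $g$, and hence
$\pi_1\cong\pi_2$. The lemma, applied to $\pi_1$, also gives
$P_0B(\cH_1)P_0=P_0\pi_1(G)''P_0=\C P_0$. So the eigenvalue is simple.
\end{proof}

\begin{lemma}[Mazur]\label{lem:mazur} If $\g$ is a separable Fr\'echet space, then the
regular points of any $m\in\cM(W)$ are dense in $W$.
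\end{lemma}

\begin{proof} For $y\in\g$ and $x\in W$, let $\Delta_y(x)\ge0$ be the infimum of
$t^{-1}\big(2m(x)-m(x+ty)-m(x-ty)\big)$ over all $t>0$ with $x\pm ty\in W$. The function
$\Delta_y$ is upper semicontinuous. Its zeros are dense, because a concave function
of one variable is differentiable outside a countable set. By Baire's Theorem,
the common zeros of the $\Delta_{y_n}$, for a dense sequence $(y_n)$ in $\g$, are dense
in $W$. If $\alpha,\beta\in C_m$ satisfy $\alpha(x)=\beta(x)=m(x)$, then
$\beta(y)-\alpha(y)\le\Delta_y(x)$. So these common zeros are regular.
\end{proof}

\begin{remark} Let $\Omega$ be the unit ground state of $\pi=\pi_{m,x}$ and $\alpha=\alpha_x$.
If $g$ fixes $\alpha$, then $\pi(g)\Omega$ is again a ground state, hence a multiple of
$\Omega$. So the momentum map is a bijection from the projective orbit of $\Omega$ onto
$\cO_\alpha$. Moreover, the closure of the real space
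$\{(H(y)-\alpha(y))\Omega\colon y\in\g\}$ is a complex subspace of $\cH$. For if $\xi$ is
real orthogonal to it, then $\la e^{itN}(H(y)-\alpha(y))\Omega,\xi\ra$ is a purely
imaginary function of $t$ with spectrum in $[0,\infty[$. It is therefore constant, and
its mean value is $0$. So $i\xi$ is real orthogonal to the space as well. In this
sense $\cO_\alpha$ carries a K\"ahler structure, as anticipated in \cite{Ne08}, Sect.~7.
\end{remark}

\section{Primitive ideals of host algebras}

In this section $\g$ is a separable Fr\'echet space, and $W\subseteq\g$ is a non-empty
open invariant convex cone. Ideals are closed and two-sided.

Recall that a {\it host algebra} of $G$ is a $C^*$-algebra $\cA$, together with a
homomorphism $\eta$ from $G$ to the unitary group of the multiplier algebra $M(\cA)$,
with the following property. For every non-degenerate representation $\rho$ of
$\cA$, the representation $\tilde\rho\circ\eta$ of $G$ is continuous and determines
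$\rho$. We denote this representation of $G$ by $\rho$ as well. The definition implies
that a unitary operator intertwines two representations of $\cA$ if and only if it
intertwines the corresponding representations of $G$. In particular
$\rho(\cA)'=\rho(G)'$.

\begin{definition} We call a host algebra $\cA$ {\it $W$-semibounded} if
\begin{description}
\item[\rm(W1)] for each non-degenerate representation $\rho$ of $\cA$, the corresponding
representation of $G$ is smooth with $W\subseteq W_\rho$, and
\item[\rm(W2)] for each $x\in W$ there is an element $e_x\in\cA$ with
$\rho(e_x)=e^{-H_\rho(x)}$ for all these $\rho$.
\end{description}
\end{definition}

\begin{examples}\label{ex:hosts} (a) Let $(S,\eta,W)$ be a host semigroup with continuous
map $\operatorname{Exp}\colon W\to S$. The algebras $C^*(S,\alpha)$ of \cite{Ne08} are
$W$-semibounded, with $e_x$ the image of $\operatorname{Exp}x$ (\cite{Ne08}, Sects.~2
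and~3).

(b) Let $\pi$ be semibounded, $x_0\in W_\pi$ and $a:=e^{-H(x_0)}$. The $C^*$-algebra
$\cA_\pi$ generated by $\pi(G)a\pi(G)$ is a host algebra (\cite{NSZ17}, Sect.~4). We
check that it is separable and $W_\pi$-semibounded.

By Theorem~\ref{thm:nsz}(b), the elements $b$ for which $g\mapsto\pi(g)b$ is smooth are
dense in $\cA_\pi$. Since $G$ is separable, it follows that $\cA_\pi$ is separable. It
also follows that each non-degenerate representation $\rho$ of $\cA_\pi$ defines a
smooth representation of $G$. For $x\in\g$ and $F\in C_0(\R)$ we have
$F(H(x))\in M(\cA_\pi)$ and $\tilde\rho(F(H(x)))=F(H_\rho(x))$. For Fourier transforms
of $L^1$-functions this follows by integrating the one-parameter group, and in
general by density. In particular $m_\rho\ge m_\pi$, which gives (W1).

For $x\in W_\pi$ we also see that $e_x:=e^{-H(x)}$ is a multiplier with
$\tilde\rho(e_x)=e^{-H_\rho(x)}$. The operator $H(x_0)e_x$ is bounded by
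Theorem~\ref{thm:nsz}(a) and the Closed Graph Theorem. Hence $a^{1/n}e_x\to e_x$ in
norm, and $e_x\in\cA_\pi$.
\end{examples}

Let $\cA$ be a separable $W$-semibounded host algebra. For a proper ideal $J$ we put
$$ m_J(x):=-\log\|e_x+J\|,\qquad x\in W. $$
If $\rho$ is a non-degenerate representation with kernel $J$, then $m_J=m_\rho|_W$. In
particular $m_J\in\cM(W)$. Further, $m_J$ increases with $J$, and
$m_{J_1\cap J_2}=\min(m_{J_1},m_{J_2})$. We write $\Orb(\cA)$ for the set of those
functions $m_J$ which are orbital. By Proposition~\ref{prop:orbital}, such a function
$m$ carries the same information as the set $\Ext(C_m)$, and this set is the relative
closure of one coadjoint orbit.

\begin{theorem}[Kirillov correspondence]\label{thm:kirillov} Let $G$ be a Lie group
whose Lie algebra is a separable Fr\'echet space, and let $\cA$ be a separable
$W$-semibounded host algebra of $G$. Then the following assertions hold:
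\begin{description}
\item[\rm(a)] For each primitive ideal $J$, the function $m_J$ is orbital. We thus
obtain a map $\kappa\colon\Prim(\cA)\to\Orb(\cA)$, $J\mapsto m_J$.
\item[\rm(b)] Let $m=m_J$ for some proper ideal $J$. For every regular $x$, the
representation $\pi_{m,x}$ exists and is a representation of $\cA$. The ideal
$$ J_m:=\bigcap_{x\ {\rm regular}}\ker\pi_{m,x} $$
is the largest ideal of $\cA$ whose associated function is $m$.
\item[\rm(c)] $J_m$ is primitive if and only if $m$ is orbital. Hence $\kappa$ is
surjective, and $m\mapsto J_m$ is a section which picks the largest element of each
fiber.
\item[\rm(d)] The map $\kappa$ is injective on the set of maximal ideals. If
$\Prim(\cA)$ is a $T_1$-space, then $\kappa$ is bijective.
\end{description}
\end{theorem}

\begin{proof} (a) An irreducible representation of $\cA$ is irreducible for $G$, so
Theorem~\ref{thm:orbit} applies.

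(b) The element $e_x+J$ of $\cA/J$ is positive, with norm $e^{-m(x)}$. Choose a pure
state of $\cA/J$ that takes this value on it. The corresponding irreducible
representation $\rho$ of $\cA$ satisfies $J\subseteq\ker\rho$, hence $m_\rho\ge m$ on $W$.
Its cyclic vector is an eigenvector of $e^{-H_\rho(x)}$ for the eigenvalue
$e^{-m(x)}$. Therefore $\rho\cong\pi_{m,x}$.

By Proposition~\ref{prop:unique}, this representation depends only on $m$ and $x$,
and not on $J$. So $J_m$ contains every ideal $J$ with $m_J=m$, and in particular
$m_{J_m}\ge m$. For regular $x$, the inclusion $J_m\subseteq\ker\pi_{m,x}$ gives
$m_{J_m}(x)\le m(x)$. By Lemma~\ref{lem:mazur} and continuity, $m_{J_m}=m$.

(c) If $J_m$ is primitive, then $m$ is orbital by (a). Conversely, let $m$ be orbital.
Prime ideals of separable $C^*$-algebras are primitive (\cite{Dix60}), so it suffices
to show that $J_m$ is prime. Suppose that $J_m=J_1\cap J_2$ for two ideals that are
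strictly larger than $J_m$. Both are then proper. By (b), there are $x_1,x_2\in W$ and
$\eps>0$ with $m_{J_j}(x_j)\ge m(x_j)+\eps$ for $j=1,2$. For both $j$ and all $g\in G$ we
then have
$$ m_{J_j}(x_1+\Ad(g)x_2)\ge m_{J_j}(x_1)+m_{J_j}(x_2)\ge m(x_1)+m(x_2)+\eps. $$
Since $m=\min(m_{J_1},m_{J_2})$, this contradicts
Proposition~\ref{prop:orbital}(2).

(d) A maximal ideal $J$ is primitive and is contained in the proper ideal
$J_{m_J}$. Hence $J=J_{m_J}$ is determined by $m_J$. If $\Prim(\cA)$ is $T_1$, then all
primitive ideals are maximal.
\end{proof}

For abelian $G$ the orbits are points, and $\kappa$ identifies $\Prim(\cA)$ with a set of
linear functionals, as in \cite{Ne08}, Sect.~5. The next result says that the
orbital functions arising from representations form an additive semigroup, just
as the dominant weights of a compact group do.

\begin{corollary}[Cartan product] Let $\pi_1,\pi_2$ be factor representations of $G$ which
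are semibounded with $W\subseteq W_{\pi_1}\cap W_{\pi_2}$. Then $\cA_{\pi_1\otimes\pi_2}$ has an
irreducible representation $\rho$ with $m_\rho=m_{\pi_1}+m_{\pi_2}$ on $W$.
\end{corollary}

\begin{proof} The function $m_{\pi_1}+m_{\pi_2}$ on $W$ belongs to the zero ideal of
$\cA_{\pi_1\otimes\pi_2}$. It is orbital by Corollary~\ref{cor:add} and
Proposition~\ref{prop:orbital}. Now apply Theorem~\ref{thm:kirillov}(c).
\end{proof}

\section{Representations with a spectral gap}

The orbit in Theorem~\ref{thm:orbit} was found by a Baire argument. If there is an
isolated ground state, then its orbit already computes $m_\pi$, and we recover the
classical highest weight picture. The first theorem holds for every Lie group $G$.

\begin{theorem}\label{thm:gap} Let $\pi$ be an irreducible semibounded representation
and $x\in W_\pi$. Suppose that $m_\pi(x)$ is an isolated simple eigenvalue of $H(x)$, and
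let $\alpha$ be the momentum of a unit eigenvector $\Omega$. Then
$$ m_\pi(y)=\inf\la\cO_\alpha,y\ra\ \mbox{ for }\ y\in W_\pi,\qquad
I_\pi=\cconv(\cO_\alpha)+W_\pi^\star. $$
\end{theorem}

\begin{proof} Write $m:=m_\pi$ and $m':=\inf\la\cO_\alpha,\cdot\ra$. Then $m\le m'\le\alpha$, so
the concave function $m'$ is continuous on $W_\pi$. By Lemma~\ref{lem:convex}(2) it
suffices to show that $m'(y)\le m(y)$ for $y\in W_\pi$.

Choose $\gamma>0$ with $H(x)-m(x)\ge2\gamma$ on $\Omega^\perp$, and let $0<\eps\le\gamma$. Both
$m$ and $m'$ are invariant. By Corollary~\ref{cor:add} we may therefore assume that
\begin{equation}\label{eq:align}
m(x+y)\le m(x)+m(y)+\eps.
\end{equation}
For $0\le t\le1$ put $x_t:=x+ty$ and $N_t:=H(x_t)-m(x_t)$.

We first show that the gap stays open along this segment. Take $\beta\in I_\pi$ with
$\beta(x+y)=m(x+y)$. Then \eqref{eq:align} gives
$m(x_t)\le\beta(x_t)\le m(x)+tm(y)+\eps$. Hence $N_t\ge H(x)-m(x)-\eps$ as forms on
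$\cH^\infty$, and so $N_t\ge\gamma$ on $\cH^\infty\cap\Omega^\perp$. The spectral subspace of
$N_t$ for $[0,\gamma[$ is non-zero, lies in $\cH^\infty$, and meets $\Omega^\perp$ trivially. It
is therefore spanned by a unit vector $\Omega_t\in\ker N_t$, and $N_t\ge\gamma$ on
$\Omega_t^\perp$. Let $\alpha_t$ be the momentum of $\Omega_t$ and $Y_t:=H(y)-\alpha_t(y)$.

Choose $\delta>0$ with $x-\delta y\in W_\pi$. On $\cH^\infty$ we have $H(y)\ge m(y)$ and
$\delta H(y)\le H(x_t)-m(x-\delta y)-tm(y)$. Together with the gap, this provides a
constant $K>0$, independent of $t$, with
$$ |\la Y_tv,v\ra|\le K\la N_tv,v\ra\quad\mbox{ for }\quad v\in\cH^\infty\cap\Omega_t^\perp. $$
Let $t<1$ and let $h>0$ be small. For a unit vector $\psi=\lambda\Omega_t+v\in\cH^\infty$ with
$v\perp\Omega_t$ we have
\begin{equation}\label{eq:expand}
\begin{split}
\la H(x_{t+h})\psi,\psi\ra={}&m(x_t)+h\alpha_t(y)+\la(N_t+hY_t)v,v\ra\\
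&+2h\Real\big(\lambda\la Y_t\Omega_t,v\ra\big).
\end{split}
\end{equation}
For $hK\le\frac12$, the sum of the last two terms is at least
$\frac\gamma2\|v\|^2-2h\|Y_t\Omega_t\|\,\|v\|$. Therefore
\begin{equation}\label{eq:lower}
m(x_{t+h})\ge m(x_t)+h\alpha_t(y)-2\gamma^{-1}h^2\|Y_t\Omega_t\|^2.
\end{equation}

Now let $\psi\in\T\pi(G)\Omega$. The vectors $e^{isN_t}\psi=\lambda\Omega_t+e^{isN_t}v$, $s\in\R$,
also lie in $\T\pi(G)\Omega$. We insert them into \eqref{eq:expand} and average over $s$.
The last term has mean value zero because $v\perp\ker N_t$. Hence
$$ m'(x_{t+h})\le m(x_t)+h\alpha_t(y)+(1+hK)\la N_t\psi,\psi\ra. $$
The infimum of $\la N_t\psi,\psi\ra$ over all these $\psi$ is $d(t):=m'(x_t)-m(x_t)\ge0$. With
\eqref{eq:lower} we obtain $d(t+h)\le(1+hK)d(t)+O(h^2)$. So the upper right derivative
of the continuous function $d$ is at most $Kd$. As $d(0)=0$, it follows that $d(1)=0$.
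Finally,
$$ m(x)+m'(y)=m'(x)+m'(y)\le m'(x+y)=m(x+y)\le m(x)+m(y)+\eps, $$
and $\eps$ was arbitrary.
\end{proof}

\begin{definition} We say that $\pi$ {\it has a gap in} $W\subseteq W_\pi$ if, for some
$x\in W$, the number $m_\pi(x)$ is not in the essential spectrum of $H(x)$. This holds
in particular if $e^{-H(x)}$ is compact for some $x\in W$.
\end{definition}

\begin{theorem}\label{thm:typeI} In the situation of Theorem~\ref{thm:kirillov}, let
$(\pi,\cH)$ be an irreducible representation of $\cA$ and $m:=m_\pi|_W$. Then the
following are equivalent:
\begin{description}
\item[\rm(1)] $\pi$ has a gap in $W$.
\item[\rm(2)] $\ker\pi=J_m$, and $\pi(\cA)$ contains the compact operators $K(\cH)$.
\end{description}
In this case $\pi\cong\pi_{m,x}$ for a regular $x$ for which $m(x)$ is an isolated simple
eigenvalue, and $m=\inf\la\cO_{\alpha_x},\cdot\ra$ on $W$.

The map $[\pi]\mapsto m$ is injective on the set of equivalence classes of irreducible
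representations of $\cA$ with a gap in $W$. If $\cA$ is of type~I, it maps this set onto
$\Orb(\cA)$.
\end{theorem}

\begin{proof} Let $J':=\pi^{-1}(K(\cH))$, and put $m_{J'}:=\infty$ if $J'=\cA$. Then
$e^{-m_{J'}(x)}$ is the essential norm of $e^{-H(x)}$. So (1) means that the open set
$U:=\{x\in W\colon m_{J'}(x)>m(x)\}$ is not empty.

$(1)\Rightarrow(2)$: We have $J'\neq\ker\pi$. Hence $\pi(\cA)$ contains a non-zero compact
operator, and therefore all of $K(\cH)$. By Lemma~\ref{lem:mazur}, $U$ contains a
regular point $x$. Then $m(x)$ is an isolated eigenvalue of $H(x)$. By
Proposition~\ref{prop:unique} it is simple, and $\pi\cong\pi_{m,x}$. It follows that
$\ker\pi\subseteq J_m\subseteq\ker\pi_{m,x}=\ker\pi$. The formula for $m$ is
Theorem~\ref{thm:gap}.

$(2)\Rightarrow(1)$: The ideal $J'$ is strictly larger than $J_m$, so $m_{J'}\neq m$ by
Theorem~\ref{thm:kirillov}(b). Hence $U\neq\emptyset$.

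An irreducible representation whose image contains the compact operators is
determined by its kernel (\cite{Dix77}, Cor.~4.1.10). This gives the injectivity. If
$\cA$ is of type~I and $m\in\Orb(\cA)$, then an irreducible representation with kernel
$J_m$ satisfies (2).
\end{proof}

Applying this to $\cA_{\pi_1\oplus\pi_2}$, we obtain a statement that involves no
$C^*$-algebra.

\begin{corollary} Let $G$ be a Lie group whose Lie algebra is a separable Fr\'echet
space. Two irreducible semibounded representations $\pi_1,\pi_2$ of $G$, with gaps in
$W_{\pi_1}$, resp., $W_{\pi_2}$, are equivalent if and only if $I_{\pi_1}=I_{\pi_2}$.
\end{corollary}

\section{Examples}

The following examples explain the form of Theorems~\ref{thm:orbit}
and~\ref{thm:kirillov}.

\begin{example}[The Kirillov map need not be injective] We adapt an example from
\cite{Ta64}. Let $F$ be the free group on $s_1,s_2$, and let $A$ be its reduced
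$C^*$-algebra, with the left and right regular representations $\lambda,\rho$ on
$\ell^2(F)$. Consider the Banach--Lie group $G:=U(A)_0\times U(A)_0$. With
$\eta(u,v):=u\otimes v$, the maximal tensor product $\cA:=A\otimes_{\max}A$ is a separable
$\g$-semibounded host algebra of $G$.

The representation $\pi_1(a\otimes b):=\lambda(a)\rho(b)$ is irreducible, and
$\pi_2:=\lambda\otimes\rho$ is a factor representation. So both kernels are primitive.
Non-zero projections in a factor and in its commutant have a non-zero product. For
hermitian $a,b\in A$ this gives
$$ m_{\pi_1}(ia,ib)=\min\Spec a+\min\Spec b=m_{\pi_2}(ia,ib). $$
Hence $\kappa(\ker\pi_1)=\kappa(\ker\pi_2)$. Now let $z:=\sum s\otimes s$, where $s$ runs
through $s_1^{\pm1},s_2^{\pm1}$. Then $\pi_1(z)\delta_e=4\delta_e$, whereas
$\|\pi_2(z)\|=2\sqrt3$ by Kesten's Theorem \cite{Ke59}. So the kernels are different.
Moreover $\ker\pi_2\not\subseteq\ker\pi_1$, so that $\ker\pi_1\neq J_m$ for
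$m=m_{\pi_1}$. Thus the irreducible representation $\pi_1$ has a coadjoint orbit, but it
is none of the ground state representations $\pi_{m,x}$.
\end{example}

\begin{example}[The recession cone is needed]\label{ex:cone} Let $V_1:=\C$ and
$V_{n+1}:=V_n\oplus(V_n\otimes V_n)\oplus\C$. We embed $G_n:=U(V_n)\times\R$ into $G_{n+1}$ by
$$ (u,t)\mapsto\big(u\oplus(u\otimes u)\oplus e^{it/n},\,t\big). $$
The union $G$ is a Lie group with exponential function. Its Lie algebra
$\g=\bigcup_n\g_n$ carries the finest locally convex topology, and a map on $G$ is
smooth if it is smooth on each $G_n$ (\cite{Gl05}). The natural representation $\pi$
of $G$ on the completion of $\bigcup_nV_n$ is smooth. It is irreducible because each
$G_n$ acts irreducibly on $V_n$.

For $x=(ia_n,t)\in\g_n$, the restrictions $a_k$ of $H(x)$ to $V_k$, $k\ge n$, satisfy
$$ a_{k+1}=a_k\oplus(a_k\otimes1+1\otimes a_k)\oplus t/k. $$
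If $a_n\ge0$ and $t\ge0$, then $m_\pi(x)=0$. Otherwise a negative eigenvalue appears and
doubles in every further step, so that $m_\pi(x)=-\infty$. The element $(i,1)\in\g_1$ is
an interior point of the convex cone $\{m_\pi=0\}$ in each $\g_n$, hence in $\g$. So
$\pi$ is semibounded, and $I_\pi=W_\pi^\star$ is a non-zero cone whose only extreme point
is~$0$.
\end{example}

\begin{example}[Separability] Let $A$ be a unital prime $C^*$-algebra, $G:=U(A)_0$ and
$m(ia):=\min\Spec a$. Then $\Ext(C_m)$ is the space of pure states of $A$.
Theorem~\ref{thm:max} applies to any faithful representation of $A$ and shows that
condition (2) of Proposition~\ref{prop:orbital} holds. A pure state with dense orbit
defines a faithful irreducible representation. For separable $A$ we thus recover
Dixmier's Theorem. Weaver's prime $C^*$-algebra that is not primitive \cite{We03},
with a unit adjoined if necessary, shows that $(2)\Rightarrow(4)$ in
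Proposition~\ref{prop:orbital} fails without separability.
\end{example}

\section{Open Problems}

\begin{problem} (Quantizable orbits) Characterize the orbital functions $m\in\cM(W)$ of
the form $m_\pi|_W$ by integrality and positivity conditions on the orbit. By
Theorem~\ref{thm:kirillov}(b), for separable Fr\'echet--Lie groups this amounts to the
existence of the ground state representations $\pi_{m,x}$ for all regular $x$.
\end{problem}

\begin{problem} (Ground states without a gap) Does the conclusion of
Theorem~\ref{thm:gap} hold for every representation $\pi_{m,x}$?
\end{problem}

\begin{problem} (Non-extreme orbits) If $\g$ is separable, is the momentum set of a
semibounded factor representation always the closed convex hull of one coadjoint
orbit? Example~\ref{ex:cone} shows that such an orbit cannot always consist of
extreme points.
\end{problem}

\end{document}
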